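# Every Frobenius summand has a density, and the F-signature converges at a universal rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tucker proved that the normalized number of free summands of $F^e_*R$ converges to a limit, the F-signature. We strengthen this in two ways. First, the limit exists with any finitely generated modules in place of the two copies of $R$. Second, for the F-signature itself the error at level $e$ is at most $(\dim R)/p^e$, for every ring and every characteristic. A refinement of this bound is sharp in every positive dimension.

## 1. Introduction

Let $(R,\mathfrak m,k)$ be an F-finite Noetherian local ring of characteristic $p>0$ and dimension $d$. Put $\gamma=d+\log_p[k:k^p]$, and write $q=p^e$ and $Q=p^{e'}$. For finitely generated modules $X$ and $N\neq0$, let
$$a(X,N)=\max\{j: N^{\oplus j}\text{ is a direct summand of }X\},\qquad a_e=a(F^e_*R,R).$$

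The splitting ideals are
$$I_e=I_e(R)=\{r\in R:\ \psi(F^e_*r)\in\mathfrak m\text{ for all }\psi\in\operatorname{Hom}_R(F^e_*R,R)\}.$$
They satisfy $a_e/q^\gamma=\ell(R/I_e)/q^d$ and $I_e^{[Q]}\subseteq I_{e+e'}$ [Tu, Lemma 4.4, Proposition 4.5].

Suppose $R$ is F-pure. Then $\bigcap_e I_e$ is prime, and is called the splitting prime [AE]. Put $\nu_e=\max\{j:\mathfrak m^j\not\subseteq I_e\}$. The F-pure threshold of $\mathfrak m$ [TW] is $\operatorname{fpt}(\mathfrak m)=\lim\nu_e/q$.

### Known results

Tucker [Tu, Theorem 4.9] proved that the F-signature $s(R)=\lim a_e/q^\gamma$ exists. He also proved that the F-splitting ratio $r_F(R)=\lim \ell(R/I_e)/q^n$ exists, where $n$ is the dimension of $R$ modulo its splitting prime. Blickle, Schwede and Tucker [BST, §4] proved that $r_F(R)>0$ when $R$ is F-pure.

*Other summands.* The limit of $a(F^e_*M,N)/q^\gamma$ goes back to Smith and Van den Bergh. It is known to exist under finite F-representation type [SV, Y1], for quotient singularities [HS], and for $N=R$ [Tu]. Smirnov and Tucker [ST] recently proved the existence of the analogous limit counting surjections onto $N^{\oplus j}$. In their introduction they record that the existence of the limit for direct summands is open in general.

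*Rate of convergence.* Polstra and Tucker [PT], following Polstra [Po], proved that $|a_e/q^\gamma-s(R)|\le C/q$, with $C$ uniform over the localizations of a fixed ring. There are related estimates in families [CST, Sm]. In these results the constant depends on the ring or the family.

*Multiplicity.* Luo and Polstra [LP] proved that $\mathrm e(R)\le d!/s(R)^{d-1}$ for strongly F-regular $R$, where $\mathrm e(R)$ is the Hilbert–Samuel multiplicity.

### New results

The first theorem settles the existence problem.

**Theorem A.** For all finitely generated $R$-modules $M$ and $N\ne0$, there is a real number $s(M,N)$ such that
$$\frac{a(F^e_*M,N)}{q^\gamma}=s(M,N)+O(1/q).$$
If $R$ is complete, $d\geq 1$ and $N$ is indecomposable, then
$$s(M,N)=\sum_{\dim R/P=d}\ell_{R_P}(M_P)\,s(R/P,N).$$

The second makes the rate in Tucker's theorem explicit and independent of the ring.

**Theorem B.** Suppose $R$ is F-pure, and let $n$ be as above. For every $e\ge0$,
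$$\left|\frac{a_e}{q^\gamma}-s(R)\right|\le\frac{d-\operatorname{fpt}(\mathfrak m)}{q},\tag{B1}$$
$$\left|\frac{\ell(R/I_e)}{q^n}-r_F(R)\right|\le\frac{n-\operatorname{fpt}(\mathfrak m)}{q}.\tag{B2}$$

If $R$ is not F-pure, then $a_e=0$ for $e\geq1$. Hence **every** F-finite local ring satisfies
$$\left|a_e/q^\gamma-s(R)\right|\le d/q\qquad(e\ge1).$$
In particular, $a_1$ alone determines $s(R)$ to within $d/p$. Both (B1) and (B2) are sharp, as shown in §5.

There is also a universal bound for other summands.

**Theorem C.** Suppose $R$ is complete, normal and F-pure, with $k$ algebraically closed and $d\ge1$. For every finitely generated indecomposable module $L$ of rank $\rho$ and every $e\geq 0$,
$$\left|\frac{a(F^e_*R,L)}{q^d}-s(R,L)\right|\le\rho^2\,\frac{d-\operatorname{fpt}(\mathfrak m)}{q}.$$

The method also improves the Luo–Polstra bound by a factor of $d$.

**Proposition D.** If $R$ is strongly F-regular and $d\ge1$, then $\mathrm e(R)\le (d-1)!/s(R)^{d-1}$.

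We do not settle the separate question, raised in [PT], of whether $a_e$ has a second asymptotic coefficient.

### Method

As in [Tu] and [PT], we compare modules using maps in both directions. There the error is bounded by the number of generators of a cokernel. We bound it by the valuation of a determinant (Lemma 1), and this works for every summand. Luo and Polstra [LP] bound the valuations of elements of $I_e$. Lemma 1 gives a bound of that kind when applied to multiplication by such an element.

For Theorem B we then construct comparison maps whose determinant has small valuation (Lemma 3). This uses the familiar fact that an Abhyankar valuation gives an orthogonal basis of $K^{1/Q}$ over $K$; compare [DS].

## 2. Coranks and determinants

In this section $R$ is complete and $R$-modules are finitely generated, so the Krull–Schmidt theorem holds.

Let $L$ be indecomposable. The ring $\mathcal E=\operatorname{End}_R(L)$ is local. Let $\mathfrak r$ be its radical and $D=\mathcal E/\mathfrak r$ its residue division ring. Some power of $\mathfrak r$ lies in $\mathfrak m\mathcal E$. Define
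$$G_L(X)=\operatorname{Hom}(L,X)\big/\{u:\ \psi u\in\mathfrak r\text{ for all }\psi\in\operatorname{Hom}(X,L)\}.$$
This is the standard additive functor to right $D$-vector spaces with $G_L(L)=D$ and $G_L(L')=0$ for indecomposable $L'\not\cong L$. Thus $\dim_DG_L(X)=a(X,L)$. For $L=R$ we have $G_R(F^e_*R)=F^e_*(R/I_e)$.

For $h\in\operatorname{End}(X)$, put $\operatorname{cork}_L(h)=\dim_D\operatorname{coker}G_L(h)$. Given maps $f:X\to X'$ and $g:X'\to X$, the rank of $G_L(fg)$ is at most $a(X,L)$, and the rank of $G_L(gf)$ is at most $a(X',L)$. Therefore
$$|a(X,L)-a(X',L)|\le\max\{\operatorname{cork}_L(gf),\operatorname{cork}_L(fg)\}.\tag{1}$$

Let $P\ne\mathfrak m$ be a prime in $\operatorname{Supp}L$, and put $K=\operatorname{Frac}(R/P)$. Let $v$ be a real-valued valuation of $K$ whose ring $V$ dominates $R/P$. Write $v(\mathfrak m)>0$ for the least value of $v$ on $\mathfrak m$.

For a module $Y$, let $T(Y)$ be the image of $Y\otimes_RV$ in $Y\otimes_RK$. It is finitely generated and torsion-free over $V$, hence free. The functor $T$ is additive and preserves surjections.

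**Lemma 1.**

(a) There are $\varepsilon>0$ and a $V$-linear surjection $\theta:T(\mathcal E)\to V$ such that $v(\theta(u\otimes1))\ge\varepsilon$ for all $u\in\mathfrak r$. For $L=R$ one can take $\varepsilon=v(\mathfrak m)$.

(b) For any such $\varepsilon$, every module $X$ and every $h\in\operatorname{End}(X)$,
$$\varepsilon\cdot\operatorname{cork}_L(h)\le v\big(\det(h\mid\operatorname{Hom}(L,X)\otimes_RK)\big).$$

*Proof.* (a) Since $L_P\ne0$, we have $\mathcal E\otimes_RK\neq0$. So $T(\mathcal E)$ is a nonzero $V$-algebra, free of finite rank. The $V$-span $\mathfrak R$ of the image of $\mathfrak r$ is a two-sided ideal, and some power of it lies in $\mathfrak mT(\mathcal E)$. Hence $\mathfrak R\ne T(\mathcal E)$.

By Nakayama's lemma, the $V$-module $T(\mathcal E)/\mathfrak R$ surjects onto the residue field of $V$. Lift this map to $\theta:T(\mathcal E)\to V$. Then $\theta$ is surjective, and $\theta(\mathfrak R)$ is a finitely generated proper ideal of $V$. This gives $\varepsilon$. For $L=R$, take $\theta$ to be the identity.

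(b) Let $r=\operatorname{cork}_L(h)$. Write $X=L^{\oplus a}\oplus X'$ with $G_L(X')=0$, so that $G_L(X)=D^a$. The map $GL_a(\mathcal E)\to GL_a(D)$ is surjective. We can therefore choose the decomposition so that the projection $\pi:X\to L^{\oplus r}$ onto the first $r$ factors satisfies $G_L(\pi h)=0$.

Put $Y=\operatorname{Hom}(L,X)$. Composition with $\pi$ is a surjection $Y\to\mathcal E^{\oplus r}$ carrying $hY$ into $\mathfrak r^{\oplus r}$. Apply $T$, and then $\theta$ in each coordinate. We obtain a surjection $\Theta:T(Y)\to V^r$ such that every coordinate of every element of $\Theta(hT(Y))$ has value at least $\varepsilon$.

Choose a basis of $T(Y)$ in which $\Theta$ is the projection onto the first $r$ coordinates. The matrix of $h$ has entries in $V$, and all entries in its first $r$ rows have value at least $\varepsilon$. Its determinant therefore has value at least $r\varepsilon$. ∎

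## 3. Proof of Theorem A

We use Kunz's formula [Ku]: for a prime $P$ with residue field $k(P)$,
$$[k(P):k(P)^p]=p^{\gamma-d+\dim R/P}.$$

**Reductions.** If $d=0$, then $F^e_*M\cong k^{\oplus\ell(M)q^\gamma}$ for large $e$, and the claim is immediate. Assume $d\ge1$.

The numbers $a(X,N)$ are unchanged by completion. Indeed, take maps $\widehat N^{\oplus j}\to\widehat X\to\widehat N^{\oplus j}$ composing to the identity. They can be approximated modulo $\mathfrak m$ by maps defined over $R$. The composite of the approximations is surjective by Nakayama's lemma, hence an automorphism. Completion also commutes with $F^e_*$, so we may assume $R$ is complete.

Write $N=\bigoplus L_i^{\oplus n_i}$ with the $L_i$ indecomposable and pairwise non-isomorphic. Then
$$a(X,N)=\min_i\lfloor a(X,L_i)/n_i\rfloor.$$
Since $\gamma\ge1$, it suffices to treat an indecomposable $N=L$.

**The case $\dim L<d$.** Let $P$ be a minimal prime of $L$. Then
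$$a(F^e_*M,L)\le\ell_{R_P}H^0_{PR_P}(F^e_*M_P)\le q^{\gamma-1}\,\ell_{R_P}H^0_{PR_P}(M_P).$$
So the theorem holds with $s(M,L)=0$ for every $M$.

**The case $\dim L=d$.** Fix $P\in\operatorname{Supp}L$ with $\dim R/P=d$. Fix a discrete valuation $v$ of $K=k(P)$ whose ring dominates $R/P$, and fix $\varepsilon$ as in Lemma 1.

**Lemma 2.** If $M_P\cong M'_P$, then $a(F^e_*M,L)-a(F^e_*M',L)=O(q^{\gamma-1})$.

*Proof.* Clearing denominators gives $c\notin P$ and maps $f:M\to M'$ and $g:M'\to M$ such that $gf$ and $fg$ are both multiplication by $c$.

Let $X=F^e_*M$ and $h=F^e_*(gf)$. Then $h^q=c\cdot\mathrm{id}_X$. Put $W=\operatorname{Hom}(L,X)\otimes_RK$. If $L$ has $\mu$ generators, then
$$\dim_KW\le\ell_{R_P}\operatorname{Hom}(L_P,X_P)\le\mu\,\ell_{R_P}(M_P)\,q^\gamma.$$
Since $\det(h\mid W)^q=c^{\dim W}$, Lemma 1 gives
$$\operatorname{cork}_L(h)\le\frac{v(c)\dim_K W}{\varepsilon q}=O(q^{\gamma-1}).$$
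The same bound holds for $F^e_*(fg)$. Now apply (1). ∎

Put $b_e=a(F^e_*(R/P),L)$. The modules $F_*(R/P)$ and $(R/P)^{\oplus p^\gamma}$ are isomorphic at $P$. By Lemma 2,
$$b_{e+1}-p^\gamma b_e=O(q^{\gamma-1}).$$
So consecutive terms of $b_e/q^\gamma$ differ by $O(1/q)$. Summing a geometric series shows that $b_e/q^\gamma=\sigma+O(1/q)$ for some real number $\sigma$.

Now let $M$ be arbitrary, and put $t=\ell_{R_P}(M_P)$. Since $PR_P$ is nilpotent, there is $e_0$ such that $(F^{e_0}_*M)_P$ is a $K$-vector space. Its dimension is $tp^{e_0\gamma}$. Comparing $F^{e_0}_*M$ with $(R/P)^{\oplus tp^{e_0\gamma}}$ by Lemma 2 gives
$$a(F^{e+e_0}_*M,L)=tp^{e_0\gamma}b_e+O(q^{\gamma-1}).$$
This proves the estimate, with $s(M,L)=t\sigma$.

In particular, $s(R/P,L)=\sigma$, and $s(R/P',L)=0$ for every other prime $P'$ with $\dim R/P'=d$. The formula in the theorem follows. ∎

## 4. A basis with small discriminant

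Let $(A,\mathfrak n)$ be a complete local domain of characteristic $p$ and dimension $n\ge1$, with algebraically closed residue field $k$ and fraction field $K$. Then $[K^{1/Q}:K]=Q^n$.

**Lemma 3.** For each $\eta>0$ there are a real-valued valuation $v$ of $K$ dominating $A$, with $v(\mathfrak n)=1$, and a constant $B$, with the following property.

Let $Q$ be any power of $p$. Let $\phi:A^{1/Q}\to A$ be $A$-linear, with $\phi(b^{1/Q})=1$ for some $b\in\mathfrak n^\nu$. Then there are $y_1,\dots,y_{Q^n}\in A^{1/Q}$ such that
$$v\big(\det(\phi(y_iy_j))_{i,j}\big)\le Q^n\Big(n+\eta+\frac{2B-\nu}{Q}\Big).$$

*Proof.* **Step 1: the valuation.** Let $x_1,\dots,x_n$ generate a minimal reduction of $\mathfrak n$. Then $A$ is finite over the power series ring $A_0=k[[x_1,\dots,x_n]]$. Choose $\mathbb Q$-linearly independent real numbers $w_i\ge1$ with $w_1=1$ and $\sum w_i\le n+\eta$.

Give $A_0$ the monomial valuation with $v(x_i)=w_i$. Extend it to $K$, and then to each $K^{1/Q}$. Since $A$ is integral over $A_0$, we have $v\ge0$ on $A$. Since $\mathfrak n$ is integral over $(x_1,\dots,x_n)$, we have $v(\mathfrak n)=1$.

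The group $\Gamma=v(K^\times)$ contains $\Lambda=\bigoplus\mathbb Zw_i$ with finite index, say $t$. Thus $\Gamma\cong\mathbb Z^n$, and $Q^{-1}\Gamma/\Gamma$ has $Q^n$ elements.

Every element of $K$ has a denominator in $A_0$. So there are $z_1,\dots,z_t\in A$ whose values represent $\Gamma/\Lambda$. Put $B=\max_jv(z_j)$.

**Step 2: the basis.** Consider the elements
$$(z_jx_1^{\beta_1}\cdots x_n^{\beta_n})^{1/Q},\qquad 1\le j\le t,\quad0\le\beta_i<Q.$$
Their values represent each class of $Q^{-1}\Gamma/\Lambda$ once, and hence each class of $Q^{-1}\Gamma/\Gamma$ exactly $t$ times. Their average value is at most $B/Q+\frac12\sum w_i$.

For each class of $Q^{-1}\Gamma/\Gamma$, select one of these elements of least value. This gives $y_1,\dots,y_{Q^n}$ with
$$2\sum_iv(y_i)\le Q^n(n+\eta+2B/Q).\tag{2}$$
The values $v(y_i)$ are distinct modulo $\Gamma$. Therefore $v(\sum c_iy_i)=\min_iv(c_iy_i)$ for $c_i\in K$, and the $y_i$ form a basis of $K^{1/Q}$ over $K$.

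**Step 3: the effect of $\phi$ on values.** Extend $\phi$ to a $K$-linear map $K^{1/Q}\to K$. Put
$$\kappa=\min_i\big(v(\phi(y_i))-v(y_i)\big)\in Q^{-1}\Gamma.$$
The finite numbers in this minimum are distinct modulo $\Gamma$, so it is attained at a unique index $i_0$. We claim that for $0\ne z\in K^{1/Q}$,
$$v(\phi(z))\ge v(z)+\kappa,\quad\text{with equality if and only if }v(z)+\kappa\in\Gamma.\tag{3}$$

Write $z=\sum c_iy_i$. Each term $c_i\phi(y_i)$ has value at least $v(z)+\kappa$, and the inequality is strict for $i\ne i_0$. This gives the inequality in (3). Equality forces $v(z)+\kappa\in\Gamma$, because $\phi(z)\in K$.

Conversely, suppose $v(z)+\kappa\in\Gamma$. Then $v(z)\equiv v(y_{i_0})$ modulo $\Gamma$, so $v(z)=v(c_{i_0}y_{i_0})$. The term with index $i_0$ then has value exactly $v(z)+\kappa$. This proves (3).

Taking $z=b^{1/Q}$ in (3) gives $\kappa\le-\nu/Q$.

**Step 4: the determinant.** By (3), every term in the permutation expansion of $\det(\phi(y_iy_j))$ has value at least $2\sum v(y_i)+Q^n\kappa$. A permutation $\tau$ attains this value exactly when
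$$v(y_{\tau(i)})\equiv-\kappa-v(y_i)\pmod\Gamma\quad\text{for all }i.$$
There is exactly one such permutation. So the determinant has value $2\sum v(y_i)+Q^n\kappa$. Now use (2) and $\kappa\le-\nu/Q$. ∎

We also need a formula for determinants under Frobenius. Let $h$ be an endomorphism of a finite-dimensional $K$-vector space. Over $F^e_*K=K^{1/q}$, the map $F^e_*h$ has determinant $(\det h)^{1/q}$. The norm from $K^{1/q}$ to $K$ is $z\mapsto z^{q^n}$. Hence
$$\det\nolimits_K(F^e_*h)=(\det h)^{q^{n-1}}.\tag{4}$$

## 5. Proof of Theorem B

Write $\ell_e=\ell(R/I_e)$.

**Changing the residue field.** There is a flat local map $R\to S$ such that $S$ is complete and $S/\mathfrak mS$ is an algebraic closure of $k$. It is constructed as in [Tu, Corollary 3.5].

We have $I_e(S)=I_e(R)S$; see [Y2, Remark 2.3]. Indeed, $I_e$ is the annihilator of the $e$-th Frobenius image of a socle generator of the injective hull $E_R(k)$, and $S\otimes_RE_R(k)$ is the injective hull of the residue field of $S$.

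Thus $d$, $\ell_e$, $\nu_e$ and F-purity are preserved. So is $n$, because positivity of the splitting ratio [BST] makes $n$ the growth exponent of $\ell_e$. We may therefore assume that $R$ is complete and $k$ is algebraically closed.

**Passing to the splitting prime.** Let $P=\bigcap I_e$. If $n=0$, then $I_e=\mathfrak m$ for all $e$, and (B2) reads $0\le0$. Assume $n\ge1$. Put $A=R/P$, $\mathfrak n=\mathfrak m/P$ and $J_e=I_e/P$, so that $\ell(A/J_e)=\ell_e$.

Every $R$-linear map $\phi:R^{1/Q}\to R$ satisfies $\phi(I_{e+e'}^{1/Q})\subseteq I_e$. This is because $\psi\circ\phi^{1/q}$ lies in $\operatorname{Hom}(R^{1/qQ},R)$ for each $\psi\in\operatorname{Hom}(R^{1/q},R)$. In particular $\phi(P^{1/Q})\subseteq P$, so $\phi$ descends to $A$. We obtain three facts.

1. $I_e(A)\subseteq J_e$. Indeed, a map sending $r^{1/q}$ to a unit descends to $A$ and still does so.
2. $J_e^{[Q]}\subseteq J_{e+e'}$.
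3. For each $Q$ there are $b\in\mathfrak n^{\nu_{e'}}$ and an $A$-linear map $\phi:A^{1/Q}\to A$ with $\phi(b^{1/Q})=1$ and $\phi(J_{e+e'}^{1/Q})\subseteq J_e$.

**The comparison.** Fix $\eta>0$, and take $v$ and $B$ from Lemma 3. For a given $Q$, take $\phi$ as in fact 3 and the $y_i$ from Lemma 3. Define
$$f:A^{\oplus Q^n}\to A^{1/Q},\quad (c_j)\mapsto\sum c_jy_j,\qquad\quad g:A^{1/Q}\to A^{\oplus Q^n},\quad z\mapsto(\phi(y_iz))_i.$$
Over $K$, both $gf$ and $fg$ have determinant $\Delta=\det(\phi(y_iy_j))$.

By facts 2 and 3, $f$ and $g$ induce maps between
$$U=(A/J_e)^{\oplus Q^n}\quad\text{and}\quad U'=A^{1/Q}/J_{e+e'}^{1/Q}.$$
Since $k$ is perfect, $F^e_*U$ and $F^e_*U'$ are $k$-vector spaces of dimensions $Q^n\ell_e$ and $\ell_{e+e'}$. As in (1), these dimensions differ by at most the larger of the coranks of $F^e_*(gf)$ on $F^e_*U$ and $F^e_*(fg)$ on $F^e_*U'$.

By fact 1, the two spaces are quotients of $G_A(F^e_*A^{\oplus Q^n})$ and $G_A(F^e_*A^{1/Q})$, compatibly with these endomorphisms. Passing to a quotient cannot increase the corank. Apply Lemma 1 over $A$, with $L=A$ and $\varepsilon=v(\mathfrak n)=1$, and use (4). We get
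$$|\ell_{e+e'}-Q^n\ell_e|\le q^{n-1}v(\Delta).$$
Dividing by $(qQ)^n$ and using Lemma 3 gives
$$\left|\frac{\ell_{e+e'}}{(qQ)^n}-\frac{\ell_e}{q^n}\right|\le\frac1q\Big(n+\eta+\frac{2B}{Q}-\frac{\nu_{e'}}{Q}\Big).$$
Let $Q\to\infty$, which removes the ring-dependent constant $B$. Then let $\eta\to0$. This proves (B2), and it shows that $\operatorname{fpt}(\mathfrak m)\le n$.

If $n=d$, then (B1) is the same as (B2). If $n<d$, then
$$\ell_e\le\ell(A/I_e(A))\le\operatorname{rank}_A A^{1/q}=q^n,$$
and the bound $\ell_e\le q^n$ also holds for $n=0$. So $s(R)=0$, and
$$\ell_e/q^d\le1/q\le(d-\operatorname{fpt}(\mathfrak m))/q.$$
This proves (B1). ∎

The same change of residue field proves (B1) for F-pure local rings that are not F-finite, using Yao's definition [Y2] of the normalized splitting numbers.

### Sharpness

For a hypersurface $S/(h)$ with $(S,\mathfrak n)$ regular, Fedder's description [Fe] shows that $I_e$ is the image of $(\mathfrak n^{[q]}:h^{q-1})$. Let $k$ be perfect.

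* Let $R=k[[x,y,z_2,\dots,z_d]]/(xy)$. Then $I_e=(x,y,z_2^q,\dots,z_d^q)$. So $a_e=q^{d-1}$, $s(R)=0$ and $\operatorname{fpt}(\mathfrak m)=d-1$. Equality holds in (B1) for all $d\geq 1$, $p$ and $e$. This also shows that the order of the error in Theorem A is optimal.

* Let $R=k[[x,y,z_2,\dots,z_d]]/(xy-z_2^m)$ with $d,m\ge2$. This toric ring is strongly F-regular, with $s(R)=1/m$ and $\operatorname{fpt}(\mathfrak m)=d-1$. For $m\ge q$ we again have $a_e=q^{d-1}$, so the error is $1/q-1/m$. Letting $m\to\infty$ shows that (B1) cannot be improved by a constant factor, even for strongly F-regular hypersurfaces.

* Let $R=k[[x,y,z]]/(x^2-y^2z)$ with $p$ odd. Then $I_e=(x,y,z^{(q+1)/2})$. So $n=1$ and $r_F(R)=\operatorname{fpt}(\mathfrak m)=1/2$. Equality holds in (B2) for all $e$.

## 6. Proofs of Theorem C and Proposition D

**Proof of Theorem C.** We may assume $L$ is torsion-free, since otherwise it is never a summand of $F^e_*R$. Fix $\eta>0$, and take $v$ and $B$ from Lemma 3 with $A=R$.

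We first show that Lemma 1 holds with $\varepsilon=1/\rho$. Let $u\in\mathfrak r$. Since $u$ is integral over the normal ring $R$, its determinant on $L\otimes K$ lies in $R$. A power of $u$ maps $T(L)$ into $\mathfrak mT(L)$, so $v(\det u)>0$. Thus $\det u\in\mathfrak m$.

For $u_1,\dots,u_m\in\mathfrak r$, the polynomial $\det(\sum Z_iu_i)$ therefore takes values in $\mathfrak m$ on $k^m$, where $k\subset R$ is a coefficient field. As $k$ is infinite, interpolation shows that its coefficients lie in $\mathfrak m$. Hence every element of the $V$-span $\mathfrak R$ of $\mathfrak r$ has determinant in $\mathfrak mV$.

Since $k$ is algebraically closed, $\mathcal E=k+\mathfrak r$. So $T(\mathcal E)/\mathfrak R\cong V/\mathfrak c$, where $\mathfrak c=\{c\in V:c\cdot\mathrm{id}\in\mathfrak R\}$. Each $c\in\mathfrak c$ satisfies $c^\rho\in\mathfrak mV$, so $v(c)\ge1/\rho$. Any lift $\theta:T(\mathcal E)\to V$ of the map $T(\mathcal E)\to V/\mathfrak c$ therefore satisfies Lemma 1(a) with $\varepsilon=1/\rho$.

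Now choose $b\in\mathfrak m^{\nu_{e'}}$ and $\phi:R^{1/Q}\to R$ with $\phi(b^{1/Q})=1$. Form $f$, $g$ and $\Delta$ as in §5, with $A=R$. An endomorphism $h$ of $X$ acts on $\operatorname{Hom}(L,X)\otimes K\cong(X\otimes K)^{\oplus\rho}$ with determinant $(\det h)^\rho$. So (1), Lemma 1 and (4) give
$$|a(F^{e+e'}_*R,L)-Q^d\,a(F^e_*R,L)|\le\rho^2q^{d-1}v(\Delta).$$
Divide by $(qQ)^d$ and apply Lemma 3. Then let $Q\to\infty$ and $\eta\to0$. ∎

**Proof of Proposition D.** The extension $R\to S$ of §5 preserves $\mathrm e(R)$ and $s(R)$. It therefore preserves strong F-regularity, which is equivalent to $s(R)>0$ [AL]. So assume $R$ is a complete domain with $k$ algebraically closed.

Let $v$ be a discrete valuation of $\operatorname{Frac}R$ dominating $R$, and let $0\ne c\in R$. Apply Lemma 1 and (4) to multiplication by $F^e_*c$ on $F^e_*R$. This gives
$$v(\mathfrak m)\,\ell\big(R/(I_e+cR)\big)\le q^{d-1}v(c).\tag{5}$$

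For $c\in I_e$, this says that $v(c)\ge v(\mathfrak m)\ell_e/q^{d-1}$ for all such $v$. By the valuative criterion, $I_e$ lies in the integral closure of $\mathfrak m^{\lfloor\ell_e/q^{d-1}\rfloor}$; compare [LP].

By a theorem of Rees, there is a constant $t$ with $\overline{\mathfrak m^{j+t}}\subseteq\mathfrak m^j$ for all $j$ [SH, Theorem 9.1.2]. Hence $I_e\subseteq\mathfrak m^{j_e}$ for integers $j_e$ with $j_e/q\to s(R)$.

Now fix one $v$, and choose $x\in\mathfrak m$ with $v(x)=v(\mathfrak m)$. For large $e$, inequality (5) with $c=x$ gives
$$q^{d-1}\ge\ell\big(R/(\mathfrak m^{j_e}+xR)\big)=\ell\big((\mathfrak m^{j_e}:x)/\mathfrak m^{j_e}\big)\ge\ell(\mathfrak m^{j_e-1}/\mathfrak m^{j_e}).$$
The last term is asymptotic to $\mathrm e(R)\,j_e^{d-1}/(d-1)!$. Divide by $q^{d-1}$ and let $e\to\infty$. ∎

In dimension two, equality holds in Proposition D for the $m$-th Veronese subring of $k[[x,y]]$, which has $\mathrm e(R)=m$ and $s(R)=1/m$.
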